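\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rems}{\begin{trivlist}\item[]\emph{Remarks.}\begin{enumerate}}
 {\end{enumerate}\end{trivlist}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\sN}{^{(N)}}
\newcommand{\E}{\mathrm{E}}

\title{A short proof of the infinite particle limit of\\
the stochastic ranking process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
ABSTRACT
\end{center}
In the stochastic ranking process, $N$ particles stand in a queue and each
moves to the front at the times of its own Poisson process.
K.~Hattori and T.~Hattori proved that the joint empirical distribution of
jump rate and scaled position has an explicit deterministic limit as
$N\to\infty$. We give a short proof of their theorem, with almost sure
convergence. Each particle is assigned an age, which records its last jump or,
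if it has not jumped, its initial position. The ages are independent, and the
queue is sorted by age. One law of large numbers for independent variables then
gives the limit, and the substitution of position for age gives its density.

\bigskip
\noindent\textit{MSC2020 Subject Classifications:} 60K35, 60F15, 82C22

\section{Introduction.}

\subsection{Definitions.}

Particles labelled $1,\dots,N$ occupy the positions $1,\dots,N$ of a queue,
one particle to each position, in a non-random initial order.
Particle $i$ has a jump rate $w\sN_i>0$, and its jump times form a Poisson
process of that rate on $(0,\infty)$. These $N$ processes are independent, and
we discard the null event on which two jump times coincide.
When a particle jumps it takes position $1$, and each particle that was ahead of
it moves back by one place. Nothing else moves.
Write $X\sN_i(t)$ for the position of particle $i$ after all the jumps in $(0,t]$.
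This is the \emph{stochastic ranking process} of \cite{HH}, also known as
the move-to-front rule in continuous time.
We take the systems for all $N$ on one probability space, and assume
nothing about their joint law.

The scaled positions are
\[
Y\sN_i(t)=\frac{X\sN_i(t)-1}{N},\qquad y\sN_{i,0}=Y\sN_i(0).
\]
Thus $Y\sN_i(t)$ is the proportion of particles ahead of $i$ at time $t$.
With $\Rp=[0,\infty)$, the object of study is the random probability measure
\[
\mu\sN_t=\frac1N\sum_{i=1}^N\delta_{(w\sN_i,\,Y\sN_i(t))}
\qquad\text{on }\Rp\times[0,1).
\]

\subsection{Motivation.}

K.~Hattori and T.~Hattori \cite{HH} used this process to model the sales ranks
of an online bookstore. Their main theorem, Theorem~\ref{t:main} below, says that
if $\mu\sN_0$ converges then $\mu\sN_t$ converges to an explicit deterministic
measure. The difficulty is that the positions are dependent.

The limit has one formula in the front part of the queue, where the particles
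have already jumped, and another in the rear part. The proof in \cite{HH}
treats the two parts and the boundary between them separately.
It uses a shift of the time origin for the front part, and controls the inverse of
a random trajectory for the rear part.

The closest earlier proof, and the simplest that we know of, is that of Hariya,
Hattori, Hattori, Nagahata, Takeshima and Kobayashi \cite[Section~2]{H6}.
It gives almost sure convergence and allows time dependent rates.
Specialized to constant rates, it runs as follows.
Test functions are approximated by step functions of the position.
Then, for each of the two parts of the queue, one proves a law of large
numbers for an auxiliary sum defined through an inverse function, the convergence
of a random boundary, and a comparison of the auxiliary sum with the true one.
This determines the limit on sets $B\times[y,1)$, from which the density is
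recovered by differentiating the inverse functions.
The later papers \cite{HK,Ha} treat the harder case of position dependent rates,
with heavier tools.

Here we place both parts of the queue on a single scale.
The \emph{age} of a particle at time $t$ is the time since its last jump.
A particle which has not jumped is treated as if it had last jumped at the
negative time $-y\sN_{i,0}$. Then the ages are independent, and the scaled
position of a particle is exactly the empirical distribution function of the ages,
evaluated at its own age. So the theorem takes the following form.
\begin{quote}\itshape
The empirical distribution of rate and age converges to the law of a pair $(W,A)$.
Hence $\mu\sN_t$ converges to the law of $(W,F(A))$, where $F$ is the
distribution function of $A$.
\end{quote}
The proof of convergence has no division into cases, no random boundaries and no
inverse functions. The density is the conditional law of $W$ given $A$, and is read
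off without differentiation.

The ingredients are not new. Looking back to the last jump in Poisson time is
the method of Fill and Holst \cite{FH} for the law of the position of one particle.
Barrera and Fontbona \cite{BF} used it to find the limit of the transient search
cost, again treating the two parts separately.
The stationary queue is well known to be the ordering of independent exponential
variables (see \cite[Section~2.2]{CDK}), and the scaling limit of such orderings,
a stationary counterpart of Theorem~\ref{t:main}, is given by Borga, Chatterjee
and Diaconis \cite{BCD}. Replacing a rank by the value of a limiting distribution
function is a classical device of rank statistics.
What we add is that the initial order can be absorbed in the ages, after which
this device proves the whole theorem of \cite{HH}.

Section~\ref{s:result} contains the statement, and Section~\ref{s:proof} the proof.

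\section{Main result.}\label{s:result}

\subsection{Assumptions on the initial data.}

We assume that
\begin{equation}\label{e:init}
\mu\sN_0\ \longrightarrow\ \mu_0(dw,dy)=\mu_{y,0}(dw)\,dy
\qquad\text{weakly on }\Rp\times[0,1),
\end{equation}
where the $\mu_{y,0}$ are probability measures on $\Rp$ depending measurably on $y$.
As in \cite{HH}, we also assume that the limiting distribution of the rates,
$\lambda=\int_0^1\mu_{y,0}\,dy$, satisfies
\begin{equation}\label{e:lambda}
\lambda(\{0\})=0,\qquad \int w\,\lambda(dw)<\infty .
\end{equation}

\begin{rems}
\item
The hypothesis on the initial data in \cite{HH} is that, for each bounded
continuous $g$, the integral of $g(w)$ over $\Rp\times[0,y]$ under $\mu\sN_0$
converges to that under $\mu_0$, uniformly in $y$.
This gives $\mu\sN_0([0,w]\times[0,y])\to\mu_0([0,w]\times[0,y])$ for all $y$ and
all $w$ which are not atoms of $\lambda$. Convergence of distribution functions on a
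dense set implies weak convergence, so that hypothesis implies \eqref{e:init}.
\item
We take a Borel version of $y\mapsto\mu_{y,0}$. A change of version affects
\eqref{e:density} below only for a null set of $y$, because the function
$y_C(\cdot,t)$ in \eqref{e:curves} is Lipschitz.
\end{rems}

\subsection{The limit theorem.}

For $t\ge0$ and $0\le y<1$ put
\begin{equation}\label{e:curves}
y_C(t)=1-\int e^{-wt}\lambda(dw),\qquad
y_C(y,t)=1-\int_y^1\!\!\int e^{-wt}\mu_{z,0}(dw)\,dz .
\end{equation}
Since $\lambda(\{0\})=0$, the first function increases continuously and strictly
from $0$ towards $1$. Let $t_0:[0,1)\to[0,\infty)$ be its inverse.
In the second function the inner integral lies in $(0,1]$, so $y_C(\cdot,t)$
increases continuously and strictly from $y_C(t)$ towards $1$.
Let $\hat y(\cdot,t):[y_C(t),1)\to[0,1)$ be its inverse.

\begin{thm}\label{t:main}
Assume \eqref{e:init} and \eqref{e:lambda}, and let $t\ge0$.
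With probability one, for every bounded continuous
$f:\Rp\times[0,1)\to\mathbb{R}$,
\begin{equation}\label{e:limit}
\lim_{N\to\infty}\frac1N\sum_{i=1}^N f\bigl(w\sN_i,Y\sN_i(t)\bigr)
=\int_0^1\!\!\int f(w,y)\,\mu_{y,t}(dw)\,dy,
\end{equation}
where
\begin{equation}\label{e:density}
\mu_{y,t}(dw)=
\begin{cases}
\dfrac{w\,e^{-wt_0(y)}\,\lambda(dw)}{\int v\,e^{-vt_0(y)}\,\lambda(dv)},
 & 0\le y<y_C(t),\\[3ex]
\dfrac{e^{-wt}\,\mu_{\hat y(y,t),0}(dw)}{\int e^{-vt}\,\mu_{\hat y(y,t),0}(dv)},
 & y_C(t)\le y<1 .
\end{cases}
\end{equation}
\end{thm}

\begin{rems}
\item
In particular \eqref{e:limit} holds in probability, which is the main theorem
of \cite{HH}. The almost sure form under \eqref{e:init} is due to \cite{H6}.
\item
The proof uses \eqref{e:lambda} only to write the limit in the form
\eqref{e:density}. Its existence, in the form \eqref{e:conv}, needs only
\eqref{e:init}.
\item
The proof also locates all the particles at once; see \eqref{e:close} and
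\eqref{e:F}. Up to an error which almost surely tends to $0$ uniformly in $i$,
$Y\sN_i(t)$ equals $y_C(a)$ if particle $i$ last jumped at time $t-a$, and
$y_C(y\sN_{i,0},t)$ if it has not jumped. For limits of tagged particles as
processes, see \cite{Na,HK}.
\end{rems}

\section{Proof of Theorem~\ref{t:main}.}\label{s:proof}

Fix $t$, and drop the superscript $(N)$ from quantities indexed by a particle.
We use two textbook facts on probability measures on a separable metric space
\cite[Chapter~II, Section~6]{Pa}: weak convergence may be tested on the bounded
uniformly continuous functions, and it may be tested on a certain fixed countable
family of bounded continuous functions.

\subsection{The queue is sorted by age.}

Define the age of particle $i$ by
\[
A_i=\begin{cases}
t-s, & \text{if the last jump of $i$ in $(0,t]$ occurs at time $s$},\\
t+y_{i,0}, & \text{if $i$ does not jump in $(0,t]$}.
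\end{cases}
\]
The ages are distinct points of $[0,t+1)$. They are independent, since $A_i$
depends only on the jump times of $i$.

\begin{lem}\label{l:sort}
Let $F\sN(a)=\frac1N\,\sharp\{j\mid A_j<a\}$. Then $Y_i(t)=F\sN(A_i)$ for every $i$.
\end{lem}

\begin{proof}
The relative order of two particles is not affected by the jumps of the others.
If at least one of the two has jumped by time $t$, the one which jumped last
is ahead. If neither has, they are in their initial order.
So $j$ is ahead of $i$ exactly when $A_j<A_i$.
\end{proof}

\subsection{Law of large numbers for the ages.}

Put
\begin{equation}\label{e:m}
m_a(dw)=\begin{cases}
w\,e^{-wa}\,\lambda(dw), & 0\le a<t,\\
e^{-wt}\,\mu_{a-t,0}(dw), & t\le a<t+1,
\end{cases}
\end{equation}
and define measures on $\Rp\times[0,t+1)$ by
\[
\nu\sN=\frac1N\sum_{i=1}^N\delta_{(w_i,A_i)},\qquad \nu(dw,da)=m_a(dw)\,da .
\]

\begin{lem}\label{l:lln}
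$\nu$ is a probability measure, and with probability one $\nu\sN\to\nu$ weakly.
\end{lem}

\begin{proof}
For $0\le a\le t$, the event $A_i\ge a$ means that $i$ does not jump in $(t-a,t]$,
and has probability $e^{-w_ia}$. So $A_i$ has density $w_ie^{-w_ia}$ on $[0,t)$, and
its remaining mass $e^{-w_it}$ is at $t+y_{i,0}$.
For bounded continuous $h$ we therefore have $\E[h(w_i,A_i)]=H(w_i,y_{i,0})$, where
\[
H(w,z)=\int_0^t h(w,a)\,w\,e^{-wa}\,da+h(w,t+z)\,e^{-wt}.
\]
The function $H$ is continuous and $|H|\le\sup|h|$.
By \eqref{e:init} and Fubini's theorem,
\[
\E\Bigl[\int h\,d\nu\sN\Bigr]=\int H\,d\mu\sN_0
\ \longrightarrow\ \int H\,d\mu_0=\int h\,d\nu .
\]
The choice $h=1$ shows that $\nu$ has mass $1$.
Since $\int h\,d\nu\sN$ is an average of $N$ independent variables bounded by
$\sup|h|$, its fourth central moment is $O(N^{-2})$. This is summable, so
$\int h\,d\nu\sN\to\int h\,d\nu$ almost surely.
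Countably many $h$ suffice for weak convergence.
\end{proof}

\subsection{From ages to positions.}

Fix a sample for which $\nu\sN\to\nu$. The rest of the argument is deterministic.
The age marginal of $\nu$ has density $p(a)=m_a(\Rp)$, so its distribution
function $F(a)=\int_0^a p(b)\,db$ is continuous. Hence $F\sN(a)\to F(a)$ for every
$a\in[0,t+1]$. The convergence is uniform (P\'olya's theorem): if
$0=a_0<\dots<a_k=t+1$ are chosen with $F(a_l)=l/k$, then by monotonicity
$\sup|F\sN-F|\le 1/k+\max_l|F\sN(a_l)-F(a_l)|$.
Lemma~\ref{l:sort} now gives
\begin{equation}\label{e:close}
\max_{1\le i\le N}|Y_i(t)-F(A_i)|\ \longrightarrow\ 0 .
\end{equation}
Note that $F$ maps $[0,t+1)$ into $[0,1)$, as $p>0$ on $[t,t+1)$.
For bounded uniformly continuous $f$, \eqref{e:close} and Lemma~\ref{l:lln} yield
\begin{equation}\label{e:conv}
\int f\,d\mu\sN_t=\int f(w,F(a))\,\nu\sN(dw,da)+o(1)
\ \longrightarrow\ \int f(w,F(a))\,\nu(dw,da).
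\end{equation}
Thus $\mu\sN_t$ converges weakly to the image of $\nu$ under
$(w,a)\mapsto(w,F(a))$, and \eqref{e:conv} holds for all bounded continuous $f$.

It remains to recognize the limit. By \eqref{e:lambda} we have $0<p(a)<\infty$, so
$F$ is a homeomorphism of $[0,t+1)$ onto $[0,1)$. Integrating \eqref{e:m} over
$[0,a]$ and over $[a,t+1)$, respectively, gives
\begin{equation}\label{e:F}
F(a)=y_C(a)\quad(a\le t),\qquad F(a)=y_C(a-t,t)\quad(a\ge t).
\end{equation}
Hence $t_0(F(a))=a$ for $a<t$, and $\hat y(F(a),t)=a-t$ for $a\ge t$.
The two lines of \eqref{e:density} are therefore the single formula
$\mu_{F(a),t}=m_a/p(a)$. The continuous distribution function $F$ carries the
law $p(a)\,da$ to the uniform law on $[0,1)$, so
\begin{align*}
\int f(w,F(a))\,\nu(dw,da)
&=\int_0^{t+1}\Bigl(\int f(w,F(a))\,\mu_{F(a),t}(dw)\Bigr)p(a)\,da\\
&=\int_0^1\!\!\int f(w,y)\,\mu_{y,t}(dw)\,dy .
\end{align*}
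Together with \eqref{e:conv}, this proves \eqref{e:limit}. \qed

\end{document}
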